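# The Matrix–Vector Capacity of Linear Gaussian Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—Random multiplexing makes the waveform independent of the channel, and message passing makes detection cheap, but the code must still be matched to the channel spectrum. This paper shows that no other code and no other matrix–vector receiver of low complexity can remove this dependence, and it determines the exact price. We study $y=Ax+n$ with $N$ inputs. The transmitter knows only a set containing the spectrum of $A$. The receiver accesses $A$ through adaptive matrix–vector products and is otherwise unrestricted. If $C_A(\tau)$ is the log-determinant capacity at power $\tau$, Shannon's compound capacity is $\inf_A\int_0^1 C_A'(\tau)\,d\tau$. We prove that the capacity with $o(N)$ products is $\int_0^1\inf_A C_A'(\tau)\,d\tau$. Lower rates are achieved with a constant number of products, linear additional work and exponentially small error. Higher rates require $\Omega(N)$ products for every code, with a strong converse. The ratio of the two capacities can be arbitrarily small. We also determine the capacity with $T$ detection rounds and, for two-user Rayleigh multicast, the exact degrees of freedom with $\alpha N$ products. No replica, fixed-point or decoder-regularity assumption is used.

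## I. Introduction

Transceivers are increasingly expected to work on channels whose structure is unknown at design time. The random multiplexing framework of Liu, Chi, Huang and Zhang [1] meets this demand at the level of the waveform, through a random transform chosen independently of the channel. The code, however, remains tied to the channel: the coding principle of [1] assumes that the transmitter knows the channel spectrum. Approaching capacity at practical complexity with channel knowledge only at the receiver is listed there as a key challenge.

Information theory suggests that the assumption is unnecessary, since one random code works on all channels of sufficient capacity [10]. We show that this ceases to be true once the receiver's complexity is limited.

### A. Multiplexing and Detection

The detectors used with random multiplexing [1], [2] are variants of orthogonal approximate message passing (OAMP) [3], vector AMP (VAMP) [4] and memory AMP [5]. They use the channel only by applying it, its adjoint, or a linear filter built from it to a few vectors. We take this common feature as the definition of a low-complexity receiver.

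### B. Achievable Rates and Code Design

Codes for such receivers are designed by matching transfer curves. By the I-MMSE identity [6], the rate is the area under the decoder's curve [7], and matched codes reach capacity for a known spectrum [8], [9]. These analyses concern particular receivers. They leave open whether a better receiver could decode an unmatched code, and whether one code could serve all spectra.

### C. Contributions

1. We determine the capacity of every rotation-invariant, norm-bounded class of channels under receivers with $o(N)$ products (Theorem 1). The converse covers all codes, constellations and multiplexing schemes.
2. We prove that the OAMP decoding-tunnel condition is necessary for all these receivers (Theorem 2).
3. We determine the capacity with $T$ detection rounds, and the sharp constant in its $1/T$ gap to the Shannon limit (Theorem 3).
4. For two-user Rayleigh multicast, we find the whole tradeoff between degrees of freedom and a linear number of products (Theorem 4).

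### D. Related Works

*1) Comparison with curve matching.* Superposition codes matched to iterative linear detection appear in [8]. Our achievability scheme uses this known architecture, with minimum-angle decoding in the spirit of [19] and the outer codes of [20]. The main novelty lies in the converses.

*2) Connection to MMSE-constrained coding.* Bustin and Shamai [13] showed that superposition codes maximize the rate under imposed constraints on the minimum mean-square error (MMSE). We prove that limited complexity forces such constraints. Lemma 3 is a version of their area argument for exponentially small success probabilities, obtained by Marton's concentration method [21].

*3) Comparison with lower bounds for estimation.* AMP is optimal among first-order methods with a fixed number of steps [14], [15], and among low-degree polynomials in spiked matrix models [16]. Those results concern given signal models, whereas a coding converse must hold for codebooks designed to defeat it. Adaptive matrix–vector lower bounds are known for eigenvectors and regression [17], [18]. We use their change-of-measure and conditioning viewpoints, and the Haar conditioning technique of [4], [22].

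*4) Distinct from universal coding over many channel uses.* Diagonal layering [11] and spatial coupling [12] give universality when the channel acts separately on many parts of the codeword. A general norm-bounded matrix has no such structure.

### E. Notations

Logarithms are natural. $\|\cdot\|$ is the Euclidean or spectral norm, $P_{\mathcal U}$ is the projection onto $\mathcal U$, and $V$ is an $N\times N$ Haar unitary matrix. We write $Y_\rho=\sqrt\rho\,x+g$ with $g\sim\mathcal{CN}(0,I)$, and $\mathbb P_x$ for probability when $x$ is sent.

### F. Paper Outline

Section II defines the model and Section III states the capacity theorem. Sections IV and V prove its two halves. Section VI treats rate–complexity tradeoffs, and Section VII discusses the scope. Technical proofs are in the appendices.

## II. Preliminaries

### A. Norm-Bounded Linear Systems

**Assumption 1.** The channel is
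$$y=Ax+n,\qquad n\sim\mathcal{CN}(0,I),\qquad \|A\|^2\le\Lambda,\tag{1}$$
where $A$ has $N$ columns and $\Lambda\ge1$ is fixed. A code is a list $(x_i)_{i\in\mathcal M}$ with $\|x_i\|^2\le N$, and its rate is $N^{-1}\log|\mathcal M|$.

Mapping, power allocation and multiplexing are all part of the code. As in [1], the two ends may share randomness that is independent of the channel.

Let $\mu_A$ be the empirical law of the $N$ eigenvalues of $A^{\rm H}A$. Define
$$C_A(\tau)=\int\log(1+\tau\lambda)\,d\mu_A,\qquad \psi_A(\tau)=C_A'(\tau),\qquad \rho_A(\tau)=\frac{\psi_A(\tau)}{1-\tau\psi_A(\tau)}.\tag{2}$$
Here $\rho_A(\tau)\in[0,\Lambda]$ is the output SNR of the OAMP linear detector at input variance $\tau$. Let $\sigma_A^2(\tau)$ be the variance of $\lambda/(1+\tau\lambda)$ under $\mu_A$. Direct calculation gives
$$\int\frac{d\mu_A}{1/\tau+\lambda}=\frac1{1/\tau+\rho_A(\tau)},\qquad \rho_A'=-\frac{\sigma_A^2}{(1-\tau\psi_A)^2}\le0.\tag{3}$$
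For $\tau'\le\tau$, the rate of a layer between the power levels $\tau$ and $\tau'$ is
$$R_A(\tau,\tau')=-\log\big(1-(\tau-\tau')\psi_A(\tau)\big)=\log\frac{1+\tau\rho_A(\tau)}{1+\tau'\rho_A(\tau)}=-\log\int\frac{1+\tau'\lambda}{1+\tau\lambda}\,d\mu_A.\tag{4}$$

### B. Matrix–Vector Receivers

**Definition 1 (Matrix–Vector Receiver).** The receiver sees $y$, requests products $Au$ or $A^{\rm H}w$, and outputs a message. Each requested vector and the output are arbitrary measurable functions of the past and of private randomness. A *round* is a maximal string of consecutive products with $A^{\rm H}$. An *informed* receiver is also given $AA^{\rm H}$.

An informed receiver can apply any filter $f(A^{\rm H}A)$ with two products. The definition therefore includes the detectors of [1]–[5], with exact LMMSE filtering and any decoder in the loop.

### C. Key Challenge

Call a set $\mathcal A$ of matrices *rotation invariant* if it is closed under right multiplication by unitary matrices. Every class defined by conditions on the spectrum has this property. Its Shannon capacity is
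$$C_{\rm Sh}(\mathcal A)=\inf_{A\in\mathcal A}\int_0^1\psi_A(\tau)\,d\tau,$$
by the standard Gaussian random coding argument (cf. [10]). This rate is attainable with $N$ products, since these reveal $A$. The question is what can be done with fewer.

## III. Matrix–Vector Capacity

### A. Main Result

Define
$$C_{\rm MV}(\mathcal A)=\int_0^1\inf_{A\in\mathcal A}\psi_A(\tau)\,d\tau.\tag{5}$$

**Theorem 1 (Matrix–Vector Capacity).** For every $\Lambda$ and $\epsilon>0$ there are $K,N_0$ and $c>0$ such that the following hold for all $N\ge N_0$ and every nonempty set $\mathcal A$ of matrices satisfying (1).

(a) There are a code with shared randomness, of rate at least $C_{\rm MV}(\mathcal A)-\epsilon$, and a receiver using at most $K$ products, whose error probability is at most $e^{-cN}$ for every message and every $A\in\mathcal A$. Encoding and decoding take at most $KN$ further arithmetic operations.

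(b) There are $A_1,\dots,A_K\in\mathcal A$ with the following property. Take any code, and for each $k$ any informed receiver using at most $cN$ products on the channel $A_kV$. Then at most $e^{N(C_{\rm MV}(\mathcal A)+\epsilon)}$ messages are decoded with probability at least $e^{-cN}$ by every one of the $K$ receivers.

*Proof:* See Sections IV and V. ∎

At rate $C_{\rm MV}+2\epsilon$, the probability that all $K$ receivers decode a uniform message is thus at most $e^{-\epsilon N}+e^{-cN}$. By conditioning, this also holds with shared randomness. If $\mathcal A$ is rotation invariant, some $A\in\mathcal A$ then has error probability at least $1/K-o(1)$.

Hence $O(1)$ products suffice below $C_{\rm MV}$, while $\Theta(N)$ are necessary and sufficient between $C_{\rm MV}$ and $C_{\rm Sh}$.

### B. Illustrative Examples

Suppose all channels in $\mathcal A$ have the same capacity $C$. Since $\psi_A$ is continuous and determines $\mu_A$, we have $C_{\rm MV}=C$ only if they all have the same spectrum.

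*Example 1.* Take the rotations of $\sqrt a\,I_N$ and of $\sqrt b\,[I_{N/2}\ \ 0]$, with $\log(1+a)=\frac12\log(1+b)=C$. The two curves $\psi$ cross at $\tau=1/(a+2)$, and (5) gives
$$C_{\rm MV}=C-\log\cosh(C/2).$$
Shannon capacities of 2, 4 and 8 bits become 1.68, 2.91 and 4.99 bits.

If the second channel instead has rank $\delta N$ and capacity $C$, then $C_{\rm MV}\le\int_0^1\min\{a,\delta/\tau\}\,d\tau$. This tends to zero with $\delta$.

*Example 2.* Let $0<d<1$, and let $\mathcal A$ consist of all $N\times N$ matrices with $\|A\|^2\le\Lambda$ and $C_A(1)\ge d\log(1+\Lambda)$. Shannon's degrees of freedom are $d$, whereas
$$\lim_{\Lambda\to\infty}\lim_{N\to\infty}\frac{C_{\rm MV}(\mathcal A)}{\log\Lambda}=d+(1-d)\log(1-d).\tag{6}$$
For $d=1/2$ this is 31% of the Shannon value.

To prove (6), note that as $N\to\infty$ the infimum runs over all laws $\mu$ on $[0,\Lambda]$ meeting the capacity constraint. With $\tau=\Lambda^{-s}$, the ratio becomes $\int_0^\infty\inf_\mu\tau\psi_\mu(\tau)\,ds$. For $s<s'<1$, the constraint forces $\mu(\lambda>\Lambda^{s'})\ge(d-s')/(1-s')-o(1)$. For $0<s'<s<1$, the law with mass $(d-s')^+/(1-s')$ at $\Lambda$ and the rest at $(1+\Lambda)^{s'}-1$ is feasible. So the integrand tends to $(d-s)^+/(1-s)$ on $(0,1)$. It is at most $\min\{1,\Lambda^{1-s}\}$, and dominated convergence gives (6).

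## IV. Layered Coding

**Lemma 1 (Layered Code).** For every $\Lambda,L,\epsilon$ there are $K,N_0$ and $c>0$ with the following property. Let $N\ge N_0$, $1\ge\tau_1\ge\dots\ge\tau_{L+1}=0$, and $R_1,\dots,R_L\ge0$. There is a code with shared randomness, of rate at least $\sum_\ell R_\ell-\epsilon$, whose error probability is at most $e^{-cN}$ on every channel (1) satisfying $R_A(\tau_\ell,\tau_{\ell+1})\ge R_\ell$ for all $\ell$. It needs at most $K$ products and $KN$ further operations. An informed receiver needs at most $L$ rounds.

*Proof:* See Appendix A. ∎

*Proof of Theorem 1(a):* The function $\psi_*=\inf_{\mathcal A}\psi_A$ is nonincreasing with values in $[0,\Lambda]$. Take $\tau_\ell=1-(\ell-1)/L$ and $R_\ell=\psi_*(\tau_\ell)/L$. By (4), Lemma 1 applies to all of $\mathcal A$. Moreover $\sum_\ell R_\ell\ge C_{\rm MV}-\Lambda/L$. Take $L$ large. ∎

**Remark:** Any unitary multiplexing matrix can be absorbed into $A$. In particular, the fast random transforms of [1] attain (5) with this code, using $O(N\log N)$ operations besides the products.

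## V. Converse for Arbitrary Codes

### A. The Decoding Path

Fix $A$ and consider the channel $AV$. We let the receiver know $A$ and query $V$ and $V^{\rm H}$ directly, which can only help it. By Gram–Schmidt, we may assume that it builds orthonormal sequences $u_t$ and $w_t=Vu_t$ by steps of two types:

- In a *forward* step it chooses $u_t$ and learns $w_t$.
- In a *backward* step it chooses $w_t$ and learns $u_t$.

We append a forward query on the decoded codeword and pad with forward steps to a fixed length $Q$. These changes add no rounds.

Let $Nr_t$ be the squared distance from the transmitted vector $x$ to $\mathrm{span}(u_1,\dots,u_t)$.

**Definition 2 (Decoding Path).** Start at $(\varrho_0,\gamma_0)=(0,1/r_0)$. At step $t$, add $1/r_t-1/r_{t-1}$ to $\varrho$ if the step is backward, and to $\gamma$ if it is forward. Here $1/0=\infty$, and the path stops when $r_t=0$. If the path leaves the box $[0,\rho]\times[0,1/\tau]$, consider its first point outside. The event $\mathsf{Up}(\rho,\tau)$ occurs if $\gamma>1/\tau$ at that point, and $\mathsf{Right}(\rho,\tau)$ occurs otherwise.

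We have $\varrho_t+\gamma_t=1/r_t$. Correct decoding gives $r_Q=0$, so the path then leaves every box.

### B. Key Properties

The first property says that an upward exit can be imitated on a scalar Gaussian channel, and that the path is very unlikely to cross the OAMP curve.

**Lemma 2 (Exit Bounds).** Let $\theta,\delta\in(0,1)$. There are $c_0=c_0(\Lambda,\theta)>0$ and $c=c(\Lambda,\theta,\delta)>0$ such that the following hold for $N\ge N_0(\Lambda,\theta,\delta)$, every receiver with at most $cN$ products, and all $\rho\in[0,\Lambda+1]$ and $\tau\in[\theta,2]$.

(a) There is a randomized estimator $\hat x(Y_\rho)$ such that, for all $\|x\|^2\le N$,
$$\mathbb P_x\Big(\tfrac1N\|\hat x-x\|^2\le\frac{\tau}{1+\rho\tau}+\delta\Big)\ge e^{-\delta N}\,\mathbb P_x(\mathsf{Up}(\rho,\tau)).\tag{7}$$

(b) If $\rho\ge\rho_A(\tau)+\theta$, then $\mathbb P_x(\mathsf{Right}(\rho,\tau))\le e^{-c_0N}$ for all $\|x\|^2\le N$.

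*Proof:* See Appendix B. ∎

Call a set of messages *$(\rho,\tau,\delta)$-estimable* if one estimator makes the left side of (7) at least $e^{-2\delta N}$ for each of its codewords.

**Lemma 3 (Counting).** Let $W$ be uniform on a set $\mathcal M'$ of messages, and put $I(\rho)=I(W;Y_\rho)/N$. Let $\delta\le1$ and $0\le\rho\le\rho'\le\Lambda+1$.

(a) If $\mathcal M'$ is $(\rho,\tau,\delta)$-estimable, then
$$I(\rho')-I(\rho)\le\log\frac{1+\rho'\tau}{1+\rho\tau}+O(\sqrt\delta).$$

(b) If some receiver on $AV$ decodes each message of $\mathcal M'$ with probability at least $e^{-\delta N}$, then
$$N^{-1}\log|\mathcal M'|\le I(\Lambda+1)+O(\sqrt\delta).$$

The implied constants depend only on $\Lambda$.

*Proof:* See Appendix C. ∎

### C. Proof of Theorem 1(b)

Let $L\ge2$, $\theta=1/L$, and $\tau_k=1-(k-1)/L$ for $1\le k\le L$. The function $\rho_*=\inf_{\mathcal A}\rho_A$ is nonincreasing, and $\psi_*=\rho_*/(1+\tau\rho_*)$. Choose $A_k\in\mathcal A$ with $\rho_{A_k}(\tau_k)\le\rho_*(\tau_k)+\theta$. Set $\rho_k=\rho_*(\tau_k)+2\theta$ and $\rho_{L+1}=\Lambda+1$. This sequence is nondecreasing.

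Take $c$ as in Lemma 2, with $c\le\min\{\delta,c_0\}/2$. Let $\mathcal M'$ be the set of messages decoded with probability at least $e^{-cN}$ on every $A_kV$. By Lemma 2(b), on the $k$th channel each of them satisfies
$$\mathbb P_x(\mathsf{Up}(\rho_k,\tau_k))\ge e^{-cN}-e^{-c_0N}\ge e^{-\delta N}.$$
So $\mathcal M'$ is $(\rho_k,\tau_k,\delta)$-estimable for every $k$. These constraints come from different channels, but they all concern the same function $I$. Since $I(\rho_1)\le\log(1+\rho_1)$, Lemma 3 gives
$$\begin{aligned}\frac{\log|\mathcal M'|}N&\le\log(1+\rho_1)+\sum_{k=1}^L\log\frac{1+\rho_{k+1}\tau_k}{1+\rho_k\tau_k}+O(L\sqrt\delta)\\&=\sum_{k=2}^L\log\frac{1+\rho_k\tau_{k-1}}{1+\rho_k\tau_k}+\log\Big(1+\frac{\Lambda+1}L\Big)+O(L\sqrt\delta).\end{aligned}$$
The $k$th term of the last sum is at most $(\psi_*(\tau_k)+2\theta)/L$. As $\psi_*$ is nonincreasing, the total is at most $C_{\rm MV}+(\Lambda+3)/L+O(L\sqrt\delta)$. Choose $L$ large and then $\delta$ small. ∎

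### D. Necessity of the Decoding Tunnel

Let $\mathrm{mmse}_N(\rho)$ be the MMSE per coordinate of a uniform codeword given $Y_\rho$.

**Theorem 2 (Tunnel Condition).** Let $A_N$ satisfy (1), with $\mu_{A_N}\to\mu$ weakly. Suppose a sequence of codes is decoded on $A_NV$ with vanishing average error by informed receivers using $o(N)$ products. Then
$$\limsup_{N\to\infty}\mathrm{mmse}_N(\rho)\le\frac{\tau}{1+\rho\tau}\qquad\text{whenever }0<\tau\le1\text{ and }\rho>\rho_\mu(\tau).\tag{8}$$

*Proof:* Enlarge $\Lambda$ so that $\rho\le\Lambda$, and take $\rho_\mu(\tau)<\rho^-<\rho$. All but a vanishing fraction of the messages are decoded with probability at least $1/2$. By Lemma 2, these messages are $(\rho^-,\tau,\delta)$-estimable for every fixed $\delta$ and large $N$. Lemma 3(a), the I-MMSE identity and monotonicity of the MMSE bound their MMSE at $\rho$ by $\tau/(1+\rho^-\tau)+o(1)$. The other messages contribute $o(1)$. Let $\rho^-\uparrow\rho$. ∎

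Up to its boundary, (8) is the error-free condition of [1], [9], which is thus necessary for every receiver with $o(N)$ products.

**Corollary 1 (Codes Designed for AWGN).** Suppose the codes in Theorem 2 have rate $R$ and are also decodable from $Y_\rho$ for every $\rho>e^R-1$. Then $R\le\log(1+\rho_\mu(1))$, the rate of a single LMMSE pass.

*Proof:* Fano's inequality and I-MMSE give $R\le\limsup_N\int_0^{e^R-1}\mathrm{mmse}_N(\rho)\,d\rho$. The integrand is at most $1/(1+\rho)$, whose integral is $R$. If $\rho_\mu(1)<e^R-1$, then (8) with $\tau$ slightly below 1 makes the integral strictly smaller, a contradiction. ∎

## VI. Rate–Complexity Tradeoffs

### A. A Fixed Number of Rounds

For a known spectrum, define
$$C^{(T)}_A=\max_{1\ge\tau_1\ge\dots\ge\tau_{T+1}=0}\ \sum_{t=1}^TR_A(\tau_t,\tau_{t+1}).$$

**Theorem 3 (Capacity with $T$ Rounds).** For every $\Lambda,T,\epsilon$ there is $c>0$ such that the following holds for large $N$. Consider informed receivers on $AV$ with at most $T$ rounds and at most $cN$ products. The rate $C_A^{(T)}-\epsilon$ is achievable with error at most $e^{-cN}$. In any code, at most $e^{N(C_A^{(T)}+\epsilon)}$ messages are decoded with probability at least $e^{-cN}$. For a fixed spectrum,
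$$\lim_{T\to\infty}T\big(C_A(1)-C_A^{(T)}\big)=\frac12\Big(\int_0^1\sigma_A(\tau)\,d\tau\Big)^2.\tag{9}$$

*Proof:* See Appendix D. ∎

Unless the spectrum is flat, a gap $\epsilon$ to capacity therefore requires of order $1/\epsilon$ rounds, whatever the code.

### B. A Linear Number of Products

Let $0<d_2<d_1\le1$ and $0<\nu<1$. Let $H_k$ have $M_k=\lfloor d_kN\rfloor$ rows and IID $\mathcal{CN}(0,1/N)$ entries. One message is sent to two receivers, with channels $S^{\nu/2}H_1$ and $S^{1/2}H_2$. The first has more antennas and the second has a higher SNR.

Let $C_\alpha(S)$ be the supremum of the rates achievable as $N\to\infty$, with vanishing average error at both receivers. Each receiver may use $\alpha N$ products and is not informed.

**Theorem 4 (Degrees of Freedom versus Products).** For $0<\alpha<\min\{d_2,d_1\nu\}$,
$$\lim_{S\to\infty}\frac{C_\alpha(S)}{\log S}=\alpha+\frac{(d_2-\alpha)(d_1\nu-\alpha)}{d_1-\alpha}.\tag{10}$$

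*Proof:* See Appendix E. ∎

The curve starts at $d_2\nu$, the value given by (5). It reaches the Shannon value $\min\{d_2,d_1\nu\}$ only at the right endpoint. When $d_2\le d_1\nu$, attaining the Shannon degrees of freedom thus costs as many products as reading all of $H_2$. For $d_1=1$ and $d_2=\nu=1/2$, the curve is $1/(4(1-\alpha))$.

## VII. Discussions

### A. Computational Model

The converses are unconditional, but they count products. They do not exclude polynomial-time decoders that read the whole matrix and exploit its entries in other ways.

### B. Structured Channels and Constellations

Achievability holds for every norm-bounded matrix. The converses use rotation invariance, so smaller classes, such as block-diagonal matrices, may allow higher rates [11]. The converses also hold for any fixed constellation, while our achievability proofs use Gaussian inner codebooks.

## VIII. Conclusion

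Restricting the receiver to $o(N)$ matrix–vector products exchanges the infimum and the integral in the compound capacity formula. Random multiplexing with layered coding attains the resulting capacity. No design in this receiver class can avoid the loss caused by an unknown spectrum. The tradeoff with $\alpha N$ products at finite SNR remains open.

## Appendix A: Proof of Lemma 1

By (4), $R_A$ is $\Lambda$-Lipschitz in each argument. Scale all $\tau_\ell$ by $1-\delta$ and lower $\sum R_\ell$ by at most $\epsilon/2$. For a constant $\delta=\delta(\Lambda,L,\epsilon)>0$, we may then assume that $\tau_1\le1-\delta$, and that each layer has either $R_\ell=0$ or $R_A(\tau_\ell,\tau_{\ell+1})\ge R_\ell+2\delta$.

*Encoder.* Divide the coordinates into blocks of constant length $B$. For each layer and block, draw an independent codebook of $2^{\lfloor BR_\ell/\log2\rfloor}$ words with law $\mathcal{CN}(0,(\tau_\ell-\tau_{\ell+1})I_B)$. Leftover coordinates receive known Gaussian entries of the same variance. The bits of layer $\ell$ pass through an outer code and select one word per block, which gives a vector $s_\ell$.

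By [20], at every rate below one there are binary codes with linear-time encoding and linear-time correction of a constant fraction of errors. We use these as outer codes, losing at most $\epsilon/4$ in rate. Rounding loses at most another $\epsilon/4$ when $B$ and $N$ are large.

Send $x=\Pi\sum_\ell s_\ell$, where $\Pi$ is a uniform permutation. For each message, the $s_\ell$ are independent white Gaussian vectors. The event $\|x\|^2>N$ is exponentially unlikely; on it we send zero and count an error.

*Receiver.* Consider a layer with $R_\ell>0$, and let $y_\ell$ be $y$ with the true earlier layers removed. Write $s=s_\ell$, $\tau=\tau_\ell$, $p=\tau_\ell-\tau_{\ell+1}$ and $\psi=\psi_A(\tau)$. Form
$$f=\Pi^{\rm H}A^{\rm H}(I+\tau AA^{\rm H})^{-1}y_\ell=\Pi^{\rm H}(I+\tau A^{\rm H}A)^{-1}A^{\rm H}y_\ell .$$
In block $j$, choose the word $\xi$ that maximizes the squared cosine $|\xi^{\rm H}f_j|^2/(\|\xi\|^2\|f_j\|^2)$.

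An informed receiver computes $f$ in one round. Otherwise, truncate the series
$$(1+\tau\lambda)^{-1}=\frac1{1+\Lambda}\sum_{i\ge0}\Big(\frac{\Lambda-\tau\lambda}{1+\Lambda}\Big)^i$$
to uniform accuracy $B^{-1/2}$ on $[0,\Lambda]$, which takes a constant number of products.

*Errors.* Given $\Pi$, the pair $(s,f)$ is Gaussian, with $\mathbb E ff^{\rm H}=G$ and $\mathbb E fs^{\rm H}=pG$, where
$$G=\Pi^{\rm H}(I+\tau A^{\rm H}A)^{-1}A^{\rm H}A\Pi .$$
Let $\psi_j$ be the average diagonal entry of $G$ in block $j$. The statistics $\|s_j\|^2/B$, $\|f_j\|^2/B$ and $s_j^{\rm H}f_j/B$ have means $p,\psi_j,p\psi_j$ and variances $O(1/B)$.

Let $\mathcal T$ be the set of pairs $(s_j,f_j)/\sqrt B$ whose statistics are within $\zeta$ of $p,\psi,p\psi$. Since $p\psi\ge1-e^{-R_\ell-2\delta}$, there is a constant $\zeta>0$, independent of $B$, such that all pairs within distance $2\zeta$ of $\mathcal T$ have squared cosine at least $1-e^{-R_\ell-\delta}$.

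Each of the following statements fails with exponentially small probability; see [23] for the concentration inequalities.

1. The block average of $(\psi_j-\psi)^2$ is $O(1/B)$. Its mean is at most $\Lambda^2/B$, and a transposition in $\Pi$ changes it by $O(1/N)$.
2. The block average of $\min\{1,\mathrm{dist}((s_j,f_j)/\sqrt B,\mathcal T)/\zeta\}$ is $O(1/B)$. Given statement 1, its mean is $O(1/B)$ by Chebyshev's inequality, and it is an $O(N^{-1/2})$-Lipschitz function of a standard Gaussian vector.
3. Truncation moves only an $O(1/B)$ fraction of the pairs by more than $\zeta$, because $\|A^{\rm H}y_\ell\|^2=O(N)$.
4. A wrong word reaches squared cosine $1-e^{-R_\ell-\delta}$ in only an $O(1/B)$ fraction of the blocks. Given the filter output, these events are independent, each with probability at most $e^{BR_\ell-(B-1)(R_\ell+\delta)}\le(1+\Lambda)e^{-B\delta}$.

For large $B$, the outer code corrects all the wrong blocks. A union bound over the layers completes the proof. ∎

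**Remark:** Take a single block of length $N$, no outer code, and a small constant truncation error. The same moment and union bounds show that a layer of rate below $R_A(\tau_\ell,\tau_{\ell+1})$ is then decoded with vanishing error using $O(1)$ products.

## Appendix B: Proof of Lemma 2

Put $r_*=1/(\Lambda+1+1/\theta)$. Implied constants depend only on $\Lambda$ and $\theta$. Let $\eta>0$ be small, and choose $c$ so that $Q\log(3/\eta)\le\eta N$.

For an orthonormal family $e=(e_1,\dots,e_m)$, define the *profile*
$$\mathrm{pr}(z;e)=N^{-1/2}\big(e_1^{\rm H}z,\dots,e_m^{\rm H}z,\ \mathrm{dist}(z,\mathrm{span}\,e)\big)\in\mathbb C^m\times\mathbb R_+ .$$
With $z=Vx$ we have $\mathrm{pr}(x;u)=\mathrm{pr}(z;w)$. The profile and the step types determine the decoding path.

### A. Gaussian Simulation

Fix $m<Q$, a set $\mathcal B\subset\{1,\dots,m\}$, and $b\in\mathbb C^m\times\mathbb R_+$ with $\|b\|\le1$. Put $\bar r_t=\sum_{s>t}|b_s|^2$ and assume $\bar r_m\ge r_*$. Define
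$$\beta_t=\frac{b_t^*}{\sqrt{\bar r_{t-1}\bar r_t}},\qquad\text{so that}\qquad|\beta_t|^2=\frac1{\bar r_t}-\frac1{\bar r_{t-1}}.$$

The experiment $\mathbb S_x$ uses no matrix $V$. Draw $z\sim\mathcal{CN}(0,\bar r_0I)$ and set $y=Az+n$. With independent standard Gaussian $g_t$, put
$$o_t=\beta_tx+g_t\quad(t\in\mathcal B),\qquad o_t=\beta_tz+g_t\quad(t\notin\mathcal B).$$
Run the receiver on $y$ for $m$ steps, aborting unless its backward steps are exactly those in $\mathcal B$. Answer a backward step by the normalized projection of $o_t$ orthogonal to the earlier $u$'s. Answer a forward step likewise, using the earlier $w$'s. Let $\mathcal H$ denote the transcript, including the receiver's randomness.

**Lemma 4 (Domination).** Let $\mathcal E$ be the event that the backward steps among the first $m$ are those in $\mathcal B$, and that $\|\mathrm{pr}(x;u)-b\|\le\eta$. Let $F,F'$ be sets of triples $(y,\mathcal H,z)$, such that moving $z$ by at most $2\eta\sqrt N$ takes every triple of $F$ into $F'$. Then
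$$\mathbb P_x(\mathcal E\cap F)\le e^{O(\eta N)}\,\mathbb S_x(F').$$

*Proof:* Let $\mathbb Q_y$ be the law of $\mathcal H$ when $y$ is fixed and $V$ is Haar. By invariance, given any initial part of the transcript, $V$ is a Haar isometry between the remaining orthogonal complements. So each answer is uniform on the unit sphere of the relevant complement. Moreover, given $\mathcal H$,
$$Vx=\sqrt N\Big(\sum_{t\le m}a_tw_t+a_{m+1}\omega\Big),\qquad a=\mathrm{pr}(x;u),\tag{11}$$
where $\omega$ is uniform on the unit sphere orthogonal to the $w_t$. Call this law $\kappa_{\mathcal H}$. Let $\varphi$ be the noise density and $\mathcal G=\mathcal{CN}(0,\bar r_0I)$. On transcripts with the prescribed step types,
$$\begin{aligned}d\mathbb P_x&=dy\;\mathbb Q_y(d\mathcal H)\;\kappa_{\mathcal H}(dz)\,\varphi(y-Az),\\ d\mathbb S_x&=dy\;\mathbb Q_y(d\mathcal H)\;\mathcal G(dz)\,\varphi(y-Az)\textstyle\prod_{t\le m}L_t,\end{aligned}\tag{12}$$
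where $L_t$ is the density of the $t$th simulated answer with respect to the uniform law.

*Step 1: A lower bound on $\prod L_t$.* In complex dimension $k=N-t+1$, the direction $e$ of $v+g$ has density $\mathbb E\exp(2R\,\mathrm{Re}(e^{\rm H}v)-\|v\|^2)$, where $R^2\sim\mathrm{Gamma}(k,1)$. The law of $\sqrt qR$ has relative entropy $k(q-1-\log q)$ from that of $R$. Changing to this law and applying Jensen's inequality gives
$$\log L_t\ge2\sqrt q\,(\mathbb ER)\,\mathrm{Re}(e^{\rm H}v)-\|v\|^2-N(q-1-\log q).$$
Also $\chi_t=\mathbb ER/\sqrt N\in[1-\eta,1]$, since $\sqrt{k-1}\le\mathbb ER\le\sqrt k$.

Take $q=\bar r_{t-1}/\bar r_t$. Let $a'$ be the profile of $x$ if $t\in\mathcal B$, and of $z$ otherwise, and put $r'_t=\sum_{s>t}|a'_s|^2$. Then $e^{\rm H}v=\sqrt N\beta_ta_t'$ and $\|v\|^2=N|\beta_t|^2r'_{t-1}$. Hence
$$\frac{\log L_t}N\ge\log\frac{\bar r_{t-1}}{\bar r_t}+\frac1{\bar r_t}\Big[2\chi_t\mathrm{Re}(b_t^*a_t')-|b_t|^2\frac{r'_{t-1}}{\bar r_{t-1}}-|b_t|^2\Big].$$
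If both profiles are within $3\eta$ of $b$, the bracket is at least $-O(\eta)|b_t|^2-2|b_t||a_t'-b_t|$. Summing and using Cauchy–Schwarz gives, in that case,
$$\textstyle\prod_tL_t\ge e^{-O(\eta N)}(\bar r_0/\bar r_m)^N.\tag{13}$$

*Step 2: Smoothing $\kappa_{\mathcal H}$.* Fix $\mathcal H\in\mathcal E$. Obtain $z'$ from (11) by replacing $a$ with $a'$, where $a'-a$ is independent and uniform on the product of the radius-$\eta$ ball in $\mathbb C^m$ and $[-\eta,\eta]$. Then $\|z'-z\|\le2\eta\sqrt N$ and $\|a'-b\|\le3\eta$. The perturbation has mean zero, so Jensen's inequality gives
$$\mathbb E[\varphi(y-Az')\mid z]\ge e^{-4\Lambda\eta^2N}\varphi(y-Az).\tag{14}$$
Under $\mathcal G$, the direction $\omega$ is also uniform and independent of the profile. With $s=a'_{m+1}$, the profile has density
$$\frac{2(N/\bar r_0)^N}{\pi^m(N-m-1)!}\,s^{2(N-m)-1}e^{-N\|a'\|^2/\bar r_0}.$$
The uniform density of $a'$ is $m!/(2\pi^m\eta^{2m+1})$. Using $m!(N-m-1)!\le(N-1)!\le e(N/e)^N$, the density of $z'$ with respect to $\mathcal G$ is therefore at most
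$$(2/\eta)^{2m+1}(\bar r_0/s^2)^Ne^{N(\|a'\|^2/\bar r_0-1)}\le e^{O(\eta N)}(\bar r_0/\bar r_m)^N.\tag{15}$$

Apply (14), (15) and (13), in that order, to the $z$-integral in the first line of (12). Integrating over $(y,\mathcal H)$ proves the lemma. ∎

### B. Reduction to Cells

For each $m<Q$ and each pattern of $m+1$ step types, consider the $(m+1)$-step profiles of norm at most one whose path first leaves the box at step $m+1$. Choose an $\eta$-net of this set, contained in the set.

A *cell* consists of $m$, a pattern and a net point $b$. Its event is that the true run has this pattern and a profile within $\eta$ of $b$. There are at most $Q2^Q(3/\eta)^{2Q+1}=e^{O(\eta N)}$ cells, and they cover all exits after time zero.

Let $(\bar\varrho,\bar\gamma)$ be the position of the path of $b$ at time $m$. It lies in the box, so $\bar r_m\ge r_*$. Replacing the last two coordinates of a profile by their joint norm is 1-Lipschitz. Thus Lemma 4 applies to the first $m$ steps, and
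$$\bar\varrho=\sum_{t\in\mathcal B}|\beta_t|^2,\qquad\bar\gamma=\frac1{\bar r_0}+\sum_{t\le m,\ t\notin\mathcal B}|\beta_t|^2\in[1,1/\tau].$$

### C. Proof of Part (b)

In a cell with a backward exit, $\bar r_{m+1}<1/(\rho+\bar\gamma)$. The receiver chooses $w_{m+1}$, so $\hat z=\sqrt N\sum_{t\le m+1}b_tw_t$ is a function of $(y,\mathcal H)$. On the cell, $\|z-\hat z\|/\sqrt N\le\sqrt{\bar r_{m+1}}+\eta$. By Lemma 4, the cell has probability at most
$$e^{O(\eta N)}\;\mathbb S_x\Big(\tfrac1N\|z-\hat z\|^2\le\frac1{\rho+\bar\gamma}+9\eta\Big).\tag{16}$$

Under $\mathbb S_x$, condition on $y$, all the $o_t$ and the receiver's randomness. Then $\hat z$ is fixed, and $z$ is Gaussian with covariance $\Gamma=(\bar\gamma I+A^{\rm H}A)^{-1}\preceq I$. By (3),
$$\frac{\mathrm{tr}\,\Gamma}N=\frac1{\bar\gamma+\rho_A(1/\bar\gamma)}\ge\frac1{\bar\gamma+\rho-\theta}\ge\frac1{\bar\gamma+\rho}+2s,\qquad s=\frac{\theta r_*^2}2 .$$
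If $9\eta\le s$, Chernoff's bound shows that the probability in (16) is at most
$$e^{s\,\mathrm{tr}\,\Gamma-s^2N}\det(I+s\Gamma)^{-1}\le e^{-s^2N/2}.$$
Sum over the cells and take $\eta$ small. This proves (b) with $c_0=s^2/4$.

### D. Proof of Part (a)

In a cell with a forward exit, $\bar r_{m+1}<1/(\bar\varrho+1/\tau)$. The vector $\tilde x=\sqrt N\sum_{t\le m+1}b_tu_t$ is a function of $(y,\mathcal H)$, and on the cell
$$\tfrac1N\|\tilde x-x\|^2\le\frac1{\bar\varrho+1/\tau}+3\eta.\tag{17}$$
By Lemma 4, the probability of (17) under $\mathbb S_x$ is at least $e^{-O(\eta N)}$ times that of the cell. Add one cell for an exit at time zero, with $\tilde x=0$ and $\bar\varrho=0$. On it, (17) holds as well.

The estimator picks one of these cells uniformly. From $Y_\rho$ it generates $(o_t)_{t\in\mathcal B}$ and $o=\sqrt{\rho-\bar\varrho}\,x+g'$, with independent noises. This is possible because the squared coefficients sum to $\rho$: apply a suitable unitary matrix to $Y_\rho$ and fresh Gaussian vectors. The rest of $\mathbb S_x$ does not involve $x$. So the estimator can run it and output
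$$\hat x=\frac{(\bar\varrho+1/\tau)\tilde x+\sqrt{\rho-\bar\varrho}\;o}{\rho+1/\tau}.$$
Given (17), the mean of $\|\hat x-x\|^2/N$ is at most $\tau/(1+\rho\tau)+3\eta$. By Markov's inequality, this error is at most $\tau/(1+\rho\tau)+4\eta$ with probability at least $\eta/4$. Averaging over the cells and taking $\eta$ small proves (7). ∎

## Appendix C: Proof of Lemma 3

We use a standard consequence of Gaussian concentration. Conditioning on an event of probability at least $e^{-D}$ changes the mean of an $\ell$-Lipschitz function of a standard complex Gaussian vector by at most $\ell\sqrt D$. The event may also involve independent randomness.

Given $W=i$,
$$-\log\mathbb P(W=i\mid Y_\rho)=\log\sum_{j\in\mathcal M'}\exp\big(-\rho\|x_i-x_j\|^2-2\sqrt\rho\,\mathrm{Re}\,(x_i-x_j)^{\rm H}g\big),\tag{18}$$
which is $4\sqrt{\rho N}$-Lipschitz in $g$.

(a) Put $\Delta=\rho'-\rho$, $v=\tau/(1+\rho\tau)+\delta$, $Y=Y_\rho$ and $Y'=\sqrt\Delta\,x+g'$. The variable
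$$Z=\log\frac{p(Y'\mid W)}{p(Y'\mid Y)}=\log\frac{\mathbb P(W\mid Y,Y')}{\mathbb P(W\mid Y)}$$
has mean $N(I(\rho')-I(\rho))$. As in (18), it is $O(\sqrt N)$-Lipschitz in $(g,g')$ given $W$.

Define $\mathbb P'$ by keeping $W$ uniform and, for each message, conditioning on success of the estimator. Then $d\mathbb P'/d\mathbb P\le e^{2\delta N}$, the noise $g'$ remains independent, and $\mathbb EZ\le\mathbb E'Z+O(\sqrt\delta)N$.

Let $q$ be the density of $\mathcal{CN}(\sqrt\Delta\,\hat x,(1+\Delta v)I)$. Since $\|\hat x-x\|^2\le Nv$ under $\mathbb P'$,
$$\mathbb E'\log\frac{p(Y'\mid W)}{q(Y')}\le N\log(1+\Delta v).$$
Under $\mathbb P$, the vectors $\hat x$ and $Y'$ are independent given $Y$, so $\mathbb E[q(Y')/p(Y'\mid Y)]=1$. Jensen's inequality then gives $\mathbb E'\log(q(Y')/p(Y'\mid Y))\le2\delta N$. Adding the two bounds proves (a).

(b) From $Y=Y_{\Lambda+1}$ we can simulate the channel. Draw $V$, and add independent Gaussian noise of covariance $I-AA^{\rm H}/(\Lambda+1)$ to $AVY/\sqrt{\Lambda+1}$. The receiver then gives a randomized decoder $\hat W(Y)$.

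For any such decoder, $\mathbb E[\mathbf 1\{\hat W=W\}/\mathbb P(W\mid Y)]\le1$. Define $\mathbb P'$ by conditioning on success for each message. Jensen's inequality gives $\mathbb E'[-\log\mathbb P(W\mid Y)]\le\delta N$. By (18), $H(W\mid Y)\le O(\sqrt\delta)N$. ∎

## Appendix D: Proof of Theorem 3

Achievability is Lemma 1 with $L=T$.

*Converse.* Let $\theta=1/L$, $\Theta=\{\theta,2\theta,\dots,1\}$ and $\hat\rho(\tau)=\rho_A(\tau)+\theta$. Call a run *normal* if it decodes correctly and no event $\mathsf{Right}(\hat\rho(\tau),\tau)$ with $\tau\in\Theta$ occurs. On a normal run,
$$\gamma_t\le1/\tau\ \Longrightarrow\ \varrho_t\le\hat\rho(\tau)\qquad(\tau\in\Theta).\tag{19}$$

Let $\gamma^{(k)}$ be the value of $\gamma$ during round $k$, or its final value if the path ends earlier. Round $1/\gamma^{(k)}$ down to $\tau_k\in\Theta\cup\{0\}$. The path ends at infinity, so (19) gives $\tau_{T+1}=0$. Let $J$ be the number of positive $\tau_k$. Put $\rho_0=0$, $\rho_k=\hat\rho(\tau_k)$ for $1\le k\le J$, and $\rho_{J+1}=\Lambda+1$.

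For $0\le k\le J$, the path reaches the height $\gamma^{(k+1)}>1/(\tau_{k+1}+\theta)$ before round $k+1$. At that time $\varrho\le\rho_k$, by (19). Hence $\mathsf{Up}(\rho_k,\tau_{k+1}+\theta)$ occurs.

By Lemma 2(b), each message decoded with probability at least $e^{-cN}$ has a pattern $(\tau_k)$ that occurs on normal runs with probability at least
$$(e^{-cN}-Le^{-c_0N})/(L+1)^T\ge e^{-\delta N}.$$
Group the messages by pattern. Lemmas 2(a) and 3 bound the rate of each group by
$$\sum_{k=0}^J\log\frac{1+\rho_{k+1}(\tau_{k+1}+\theta)}{1+\rho_k(\tau_{k+1}+\theta)}+O(T\sqrt\delta)=\sum_{k=1}^JR_A(\tau_k,\tau_{k+1})+O(T\theta+T\sqrt\delta).$$
Taking $\theta$ and $\delta$ small proves the converse.

*Proof of (9).* By (4), $R_A$ is nondecreasing in its first argument, so we may take $\tau_1=1$. The loss of a layer is
$$\ell(\tau,\tau')=\int_{\tau'}^\tau\psi_A(s)\,ds-R_A(\tau,\tau')=\int_{\tau'}^\tau\Big[\frac{\rho_A(s)}{1+s\rho_A(s)}-\frac{\rho_A(\tau)}{1+s\rho_A(\tau)}\Big]ds.$$
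If $\mu_A$ is a point mass, both sides of (9) vanish. Otherwise $\sigma_A>0$ on $[0,1]$, and (3) gives $\ell>0$ for $\tau'<\tau$. Taylor expansion gives
$$\ell(\tau,\tau')=\big(\tfrac12+o(1)\big)\Big(\int_{\tau'}^\tau\sigma_A\Big)^2$$
uniformly as $\tau-\tau'\to0$.

Partitions with equal integrals of $\sigma_A$ give the upper bound in (9). The optimal total loss therefore tends to zero, so by compactness the mesh of the optimal partitions does too. Cauchy–Schwarz then gives the lower bound. ∎

## Appendix E: Proof of Theorem 4

Let $h=(d_1\nu-\alpha)/(d_1-\alpha)\in(0,\nu)$. Then $d_1(\nu-h)=\alpha(1-h)$, and the right side of (10) equals $D=d_2h+\alpha(1-h)$.

### A. Achievability

Fix a small $\eta>0$. Use the power levels $\tau_\ell=e^{-\ell\eta}$ for $\ell\ge1$ as long as $\tau_\ell\ge S^{-\nu+\eta}$, followed by zero. Give each layer an independent Gaussian codebook of length $N$. Its rate is $(1-\eta)\eta d_2$ if $\tau_\ell>S^{-h}$ (an *upper* layer), and $(1-\eta)\eta d_1$ otherwise (a *lower* layer).

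By (4), a layer supports rate at least $(1-e^{-\eta})\tau_\ell\psi_A(\tau_\ell)$. By the Marchenko–Pastur law, $\tau_\ell\psi_A(\tau_\ell)\to d_k$ at receiver $k$, uniformly in $\ell$, as $N\to\infty$ and then $S\to\infty$. By the remark in Appendix A, for large $S$ receiver 1 decodes all layers and receiver 2 decodes the upper ones, each with $O(1)$ products.

Receiver 2 cancels the upper layers, reads $\lfloor(1-\eta/2)\alpha N\rfloor$ rows of $H_2$, and decodes the lower layers jointly from those rows. Consider a set of lower layers whose highest level is $S^{-h'}$, where $h\le h'<\nu$. Its sum rate is at most
$$(1-\eta)d_1(\nu-h')\log S\le(1-\eta)\alpha(1-h')\log S.$$
Its mutual information given the other layers is at least $(1-\eta/2)\alpha(1-h')\log S-O(1)$ per coordinate. The information densities have variance $O(N)$, so the usual union bound over sets of wrong layers shows that joint decoding succeeds.

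The total rate is $(D-O(\eta))\log S-O(1)$. Let $\eta\to0$.

### B. Converse

Fix a value of the shared randomness with vanishing average error. Keep only the messages that each receiver decodes with probability at least $1/2$. For large $N$, at least half remain.

Below, $K$ denotes constants independent of $S$ and $N$. For fixed $S$ and large $N$, factors polynomial in $S$ and $N$ are absorbed into $K^N$. With probability tending to one, $\|H_k\|\le3$ and the noise has norm at most $2\sqrt N$.

*Step 1: Packing from receiver 1.* For $r\ge S^{-\nu}$, every ball of radius $\sqrt{Nr}$ contains at most
$$K^N(rS^\nu)^{M_1}\tag{20}$$
codewords, counted with multiplicity. Indeed, for given $H_1$, their typical outputs lie in one ball of radius $5\sqrt{NrS^\nu}$ in $\mathbb C^{M_1}$. The noise density is at most one, so their probabilities of typical, correct decoding sum to at most the volume of that ball. Each of these probabilities is at least $1/4$.

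*Step 2: The likelihood at receiver 2.* Write $H=H_2$ and $M=M_2$. Orthonormalize the queries on each side, and append a forward query on the decoded codeword. After $t\le\alpha N$ steps, let $\mathcal U\subset\mathbb C^N$ and $\mathcal V\subset\mathbb C^M$ be the spans of the forward and backward query vectors. Their dimensions satisfy $m_1+m_2=t$. Put $r_t(x)=\mathrm{dist}(x,\mathcal U)^2/N$.

Let $\mathbb Q_y$ be the transcript law when $y$ is fixed and $H$ is Gaussian. Given the transcript, $P_{\mathcal V}H$ and $HP_{\mathcal U}$ are known, and the remaining block of $H$ is fresh Gaussian. So under $\mathbb P_x$, the density of $y$ and the transcript with respect to $dy\,\mathbb Q_y$ is a Gaussian density with covariance $I+Sr_t(x)P_{\mathcal V^\perp}$. It is at most
$$(Sr_t(x))^{-(M-m_2)}.\tag{21}$$

Let $U$ be the matrix of forward queries, and put $\Delta=\det(U^{\rm H}H^{\rm H}HU)$. Under $\mathbb Q_y$, each forward step multiplies $\Delta$ by at least a fresh $\mathrm{Gamma}(k,1)/N$ variable with $k\ge M-\alpha N$. Hence
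$$\mathbb E_{\mathbb Q_y}[1/\Delta]\le K^N.\tag{22}$$

*Step 3: Regular codewords.* Fix an integer $J$. Put $h_j=h+j(\nu-h)/J$ and $\delta_j=S^{-h_j}$. Given $y$ and the transcript, call a codeword $x$ *regular* if the following hold.

1. $\|y\|\le5\sqrt{NS}$ and $\|HP_{\mathcal U}\|\le3$.
2. $\|P_{\mathcal V}(y-\sqrt SHx)\|\le2\sqrt N$ and $\|y-\sqrt SHP_{\mathcal U}x\|\le2\sqrt N+3\sqrt{NSr_t(x)}$.
3. For each $j<J$, at most $K^NS^{M_1(\nu-h_j)-m_2(1-h_{j+1})}$ codewords $x'$ satisfy
$$\|x'-x\|^2\le N\delta_j,\qquad\mathrm{dist}(x',\mathcal U+\mathbb Cx)^2>N\delta_{j+1},\qquad S\|P_{\mathcal V}H(x'-x)\|^2\le16N.$$

The transmitted codeword is regular at all times with probability tending to one. Conditions 1 and 2 follow from the norm bounds. For condition 3, condition on $Hx$ and the noise. At a backward step with query $w$, the variable $w^{\rm H}H(x'-x)$ is Gaussian given the past, with variance $\mathrm{dist}(x',\mathcal U+\mathbb Cx)^2/N$. This distance never increases. Therefore
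$$\mathbf 1\{\mathrm{dist}(x',\mathcal U+\mathbb Cx)^2>N\delta_{j+1}\}\;(S\delta_{j+1})^{m_2}\;e^{-S\|P_{\mathcal V}H(x'-x)\|^2}$$
is a nonnegative supermartingale that starts at most at one. Sum it over the codewords with $\|x'-x\|^2\le N\delta_j$, and apply (20) and the maximal inequality.

*Step 4: Regular codewords in a small set.* Let $n_j$ be the largest number of regular codewords in a set of diameter $\sqrt{N\delta_j}$. By (20), $n_J\le K^N$.

Fix a regular $x$ in such a set. By condition 2, every other regular $x'$ satisfies $S\|P_{\mathcal V}H(x'-x)\|^2\le16N$. Those far from $\mathcal U+\mathbb Cx$ are counted by condition 3. The others lie in $K^N(\delta_j/\delta_{j+1})^{m_1}$ sets of diameter $\sqrt{N\delta_{j+1}}$. Thus
$$n_j\le K^NS^{M_1(\nu-h_j)-m_2(1-h_{j+1})}+K^NS^{m_1(h_{j+1}-h_j)}\,n_{j+1}.$$
Unrolling the recursion gives terms whose exponents of $S$ are $m_1(\nu-h)$ and, up to $N/J$,
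$$m_1(h_j-h)+M_1(\nu-h_j)-m_2(1-h_j).$$
The latter is largest at $j=0$, since $m_1+m_2\le M_1$. Using $M_1(\nu-h)\le\alpha N(1-h)$ and $m_1\le\alpha N-m_2$, we obtain
$$n_0\le K^{JN}S^{(\alpha N-m_2)(1-h)+N/J}.\tag{23}$$

*Step 5: Summing over codewords.* By (20), at most $K^NS^{\alpha N(1-h)}\le K^NS^{DN}$ codewords have $\|x\|^2\le N\delta_0$. When any other codeword is sent, then with probability at least $1/4$ there is a time $t\le\alpha N$ at which it is regular and $r_t(x)>\delta_0\ge r_{t+1}(x)$.

Fix $t$ and a dyadic scale $r=2^i\delta_0$ with $i\ge1$. Given $y$ and the transcript, the next query is determined. We count the codewords with the above property and $r/2<r_t(x)\le r$.

By condition 2, their projections $P_{\mathcal U}x$ lie in a translate of the ellipsoid $\{v\in\mathcal U:\|Hv\|\le5\sqrt{Nr}\}$. By condition 1, this ellipsoid contains a ball of radius $\sqrt{N\delta_0}$. A volume comparison therefore covers it by $K^N(r/\delta_0)^{m_1}/\Delta$ such balls. Covering the coordinate along the next query costs a factor polynomial in $S$. The rest of $x$ has norm at most $\sqrt{N\delta_0}$. Hence the count is at most $K^N(r/\delta_0)^{m_1}n_0/\Delta$.

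Multiply this by (21), and use (23) and $m_1\le M-m_2$. The sum of the densities of these codewords is at most
$$K^{JN}\Delta^{-1}S^{(\alpha N-M)(1-h)+N/J}.$$
Take the expectation using (22). Integrate over $\|y\|\le5\sqrt{NS}$, a set of volume at most $K^NS^M$, and sum over $t$ and $r$. This gives
$$|\mathcal M|\le K^{JN}S^{Mh+\alpha N(1-h)+N/J}.$$
Therefore $C_\alpha(S)\le(D+1/J)\log S+O(J)$. Let $S\to\infty$ and then $J\to\infty$. ∎
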